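\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Hyp}{Hypothesis}
\newtheorem{Not}{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Semilinear waves with general damping]{A Necessary and Sufficient Condition for Global Existence for Semilinear Waves with General Time-Dependent Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small, compactly supported solutions to
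\[ u_{tt}-\Delta u+b(t)u_t=|u|^p \]
in any space dimension $n\ge2$. The coefficient $b\ge0$ need not have any asymptotic behaviour: it may pass infinitely often between the noneffective, the scale-invariant and the effective regime. In a range of powers which always contains the critical one, we prove that global existence is equivalent to global existence for one explicit scalar integro-differential equation, and that the two lifespans agree up to constants. This determines the critical exponent for each coefficient and decides the critical case. The condition reduces to an integral test if $tb(t)$ has a finite limit. In general the growth of $\exp\int b$ does not determine the critical exponent.
\end{abstract}
\maketitle

\section{Introduction}

For the semilinear wave equation $u_{tt}-\Delta u=|u|^p$ with small, compactly supported data, the \emph{critical} exponent between blow-up and global existence is the Strauss exponent $p_S(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$ (see \cite{John,Sid,YZ,Zhou,GLS}). A damping term $u_t$ lowers it to the Fujita exponent $1+2/n$ (see \cite{TY,Z}).

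Damping terms $b(t)u_t$ were classified by Wirth \cite{W06,W07} for the linear equation, and the semilinear problem has been studied one class at a time. If the damping is \emph{effective}, so that $tb(t)\to\infty$, the Fujita exponent remains critical \cite{LNZ,DLR13}; see \cite{ISW} for the lifespan. If $b$ is integrable, blow-up occurs up to $p_S(n)$ \cite{LT,WY}, and global existence above it was proved for $n=3,4$ in \cite{LW}. \emph{Noneffective} coefficients which are not integrable were recently considered in \cite{NP}.

The threshold case $b=\mu/t$ was studied by D'Abbicco \cite{D15}, who obtained the Fujita exponent for $\mu\ge n+2$ and extended his results to time-dependent speeds suitably tied to the damping. Blow-up is now known \cite{Wa,DLR15,IS,TL} for $p\le\bar p(\mu)$, where
\[ \bar p(\mu):=\max\{p_S(n+\mu),\,1+2/n\},\qquad \bar p(\infty):=1+2/n . \]
One has $\bar p(\mu)=1+2/n$ exactly when $\mu\ge\mu_*:=(n^2+n+2)/(n+2)$. Global existence above $\bar p(\mu)$ has been obtained for $n\le2$, and for certain ranges of $\mu$ in higher dimension; see \cite{D21,HLY,LY} and the references there.

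These results require $b$ to stay in one class, and they use different methods in different classes.

\bigskip

In this paper we give one criterion for all these regimes and for arbitrary transitions between them. We consider
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}-\Delta u+b(t)u_t=f(u), & t\ge1,\ x\in\R^n,\\
u(1,x)=\eps u_0(x),\quad u_t(1,x)=\eps u_1(x),
\end{cases}
\end{equation}
and we put $\kappa(t):=1+tb(t)$ and $h(t):=t/\kappa(t)$.

\begin{Hyp}\label{H:b}
The function $b$ is smooth and nonnegative on $[1,\infty)$, and
\[ |b^{(k)}(t)|\le C_k\,\kappa(t)\,t^{-k-1}\quad(k\ge1),\qquad \int_1^th(s)\,ds\le C\,t\,h(t). \]
\end{Hyp}

The first condition excludes fast oscillations. The second one excludes overdamping, for which see \cite{IW}. It is automatic if $b$ is nonincreasing or if $tb(t)$ is bounded, and it holds for $b=t^{a}$ with $a<1$. We allow $\liminf tb=0$ and $\limsup tb=\infty$ at the same time.

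\begin{Hyp}\label{H:f}
We assume $n\ge2$, $p>1$, $u_0,u_1\in C_0^\infty(\{|x|<1\})$, $f(0)=0$ and
\[ |f(u)-f(v)|\lesssim|u-v|(|u|+|v|)^{p-1}. \]
\end{Hyp}

\begin{Not}
\hfill
\begin{itemize}
\item The \emph{lifespan} $T_\eps$ is the supremum of the $T$ for which \eqref{eq:CP} has a weak solution in $L^{p+1}((1,T)\times\R^n)$ supported in $\{|x|\le t\}$. For $p\le(n+3)/(n-1)$ such a solution is unique, by the Strichartz inequality.
\item We put
\[ \rho:=\frac{n-1}2,\qquad \beta(t):=\exp\int_1^tb(s)\,ds,\qquad w(t):=t^\rho\beta(t)^{1/2},\qquad R(t):=\frac t{\sqrt{\kappa(t)}} . \]
Thus $1/w$ is the amplitude of an outgoing wave, and $R$ is the radius of the diffusive part of the solution. Note that $R^2=th$.
\item $\Theta(\eps)\in(1,\infty]$ is the lifespan of the solution $m(t)$ to
\begin{equation}\label{eq:ODE}
\begin{cases}
\displaystyle m''+b\,m'=\frac{m^p}{R^{\,n(p-1)}}+\frac{t^{n-1}}{w^p}\int_1^t\Bigl(\frac{w(s)\,m(s)}{s^n}\Bigr)^pds,\\[2mm]
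m(1)=m'(1)=\eps .
\end{cases}
\end{equation}
\item $p_*>1$ is the root of $p(p-1)=4(n+1)/(n-1)^2$. One has $p_S(n)<p_*<(n+3)/(n-1)$.
\item Implicit constants do not depend on $\eps$ or on any time or frequency variable.
\end{itemize}
\end{Not}

Hypotheses \ref{H:b} and \ref{H:f} are assumed throughout. Our main results are the following two theorems.

\begin{Thm}\label{T:ex}
Let $1<p<p_*$. Then there exists $C>0$ such that
\[ T_\eps\ge C^{-1}\,\Theta(C\eps)\qquad\text{for any }\eps>0 . \]
\end{Thm}

\begin{Thm}\label{T:bu}
Let $f(u)=|u|^p$ with $p>1$, and let $u_0,u_1$ be nonnegative, neither of them identically zero. Then there exists $C>0$ such that
\[ T_\eps\le\Theta(\eps/C)\qquad\text{for any }\eps>0 . \]
\end{Thm}

We say that \emph{global existence holds} for $p$ if, for $f=|u|^p$ and any data as in Hypothesis~\ref{H:f}, we have $T_\eps=\infty$ for small $\eps$. By the two theorems, for $1<p<p_*$,
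\begin{center}
\emph{global existence holds if, and only if, $\Theta(\eps)=\infty$ for some $\eps>0$.}
\end{center}
No exponent in this range is excluded. In particular, the critical case is decided for every $b$.

\begin{Cor}\label{C:crit}
There exists $p_c(b)$ such that global existence fails for $1<p<p_c(b)$ and holds for $p_c(b)<p<p_*$. It always fails for $p=1+2/n$. Moreover,
\[ \bar p\Bigl(\limsup_{t\to\infty}tb(t)\Bigr)\le p_c(b)\le\bar p\Bigl(\liminf_{t\to\infty}tb(t)\Bigr). \]
\end{Cor}

So $p_c(b)$ always lies between the Fujita and the Strauss exponent. It equals the former as soon as $\liminf tb\ge\mu_*$, however $tb$ varies above this threshold.

\begin{Cor}\label{C:test}
Assume that $tb(t)$ has a finite limit, and let $1<p<p_*$. Then global existence holds if, and only if,
\begin{equation}\label{eq:test}
p>1+\frac2n\qquad\text{and}\qquad\int_1^\infty t^p\,w(t)^{-p(p-1)}\,dt<\infty .
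\end{equation}
\end{Cor}

For constant $tb=\mu$ this gives the expected exponent $\bar p(\mu)$. For
\[ b(t)=\frac\mu t+\frac{\mu_1}{t\log(et)},\qquad 0\le\mu<\mu_*,\quad\mu_1\ge0, \]
global existence holds at the critical exponent $p=p_S(n+\mu)$ if, and only if, $\mu_1\,p(p-1)>2$.

For general $b$, the critical exponent is not given by the two separate conditions in \eqref{eq:test}.

\begin{Cor}\label{C:ex}
There is a nonincreasing $b$ satisfying Hypothesis~\ref{H:b} such that $\beta$ grows faster than any power of $t$, and yet $p_c(b)=p_S(n)$.
\end{Cor}

\begin{Rem}
The unknown $m$ in \eqref{eq:ODE} stands for $\int u\,dx$. The first term on the right is the $L^p$ mass of the diffusive part. The second one expresses that the mass present at time $s$ emits a wave, which later travels at distance about $s$ behind the front. That wave produces new mass in turn. For the coefficient in Corollary~\ref{C:ex}, the mass survives the phases of strong damping and is emitted again in the phases of weak damping.
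\end{Rem}

\begin{Rem}
We do not prove global existence for $p\ge p_*$. Since $p_c(b)\le p_S(n)<p_*$, this restriction plays no role in locating the critical exponent.
\end{Rem}

Several tools in the proofs are borrowed. Lemma~\ref{L:free} is a localized form, without logarithmic loss, of the weighted Strichartz estimates of Georgiev, Lindblad and Sogge \cite{GLS}. Its proof uses their decomposition into caps and Tataru's hyperbolic coordinates \cite{Tat}. The positivity in Lemma~\ref{L:mult} goes back to Kac \cite{Kac}, and the division of frequencies into zones is in the spirit of \cite{W06,W07}. The test function in Section~\ref{S:bu} is that of \cite{YZ}, used at all scales as in \cite{Zhou,WY}.

\section{Equations with time-dependent speed}

Let $\lambda>0$ be smooth and not integrable, and consider
\begin{equation}\label{eq:speed}
u_{tt}-\lambda(t)^2\Delta u+a(t)u_t=\lambda(t)^2f(u),\qquad t\ge0 .
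\end{equation}
In the variable $\tau=1+\int_0^t\lambda$, this is \eqref{eq:CP} with
\[ b(\tau)=\frac1{\lambda(t)}\Bigl(a(t)+\frac{\lambda'(t)}{\lambda(t)}\Bigr). \]
In \cite{D15} the damping is tied to the speed in such a way that $b=\mu/\tau$. Theorems~\ref{T:ex} and~\ref{T:bu} apply to \eqref{eq:speed} whenever $b$ satisfies Hypothesis~\ref{H:b}.

\begin{Example}[Polynomial speed]
Let $\lambda=k(1+t)^{k-1}$ with $k>0$. Then $k\tau b=(1+t)a(t)+k-1$. We may take any $a$ for which this function is nonnegative and $|a^{(j)}|\lesssim(1+t)^{-j-1}$ for all $j\ge0$.
\end{Example}

\begin{Example}[Exponential speed]
Let $\lambda=e^t$. Then $\tau b=1+a(\log\tau)$, and we may take any $a\ge-1$ which is bounded with all its derivatives. Let $a$ be periodic with mean value $\bar a$. Then $R\approx\tau$ and $\beta\approx\tau^{1+\bar a}$. The integral form \eqref{eq:int} of \eqref{eq:ODE} only involves the sizes of $R$ and $\beta$. Hence the critical exponent is $\bar p(1+\bar a)$.
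\end{Example}

\section{Linear Estimates}\label{S:lin}

By Hypothesis~\ref{H:b}, $|\kappa'|\lesssim\kappa/t$. Hence $\kappa$, $h$ and $R$ have comparable values at comparable times. Moreover, $\bar R(t):=(1+\int_1^th)^{1/2}$ satisfies $\bar R\approx R$ and $t(\bar R^2)'=R^2\gtrsim\bar R^2$, so that
\begin{equation}\label{eq:Rgrow}
1\lesssim R(s)\lesssim(s/t)^cR(t),\qquad s\le t .
\end{equation}
Let
\[ G(t,s):=\int_s^t\frac{\beta(s)}{\beta(\tau)}\,d\tau , \]
which is increasing and concave in $t$. Since $b=1/h-1/t$, we have
\begin{equation}\label{eq:G}
\frac{\beta(s)}{\beta(t)}\lesssim e^{-c(t-s)/h(s)},\qquad G(t,s)\approx\min\{t-s,h(s)\},\qquad\text{if }s\le t\lesssim s .
\end{equation}
In particular $\beta(t)/\beta(2t)\lesssim e^{-c\kappa(t)}$ and $\int_1^t\beta(s)\,ds\lesssim h(t)\beta(t)$.

Let $K_0(t,s,\xi)$ and $K(t,s,\xi)$ solve
\begin{equation}\label{eq:mode}
y''+b(t)y'+\xi^2y=0
\end{equation}
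with data $(1,0)$ and $(0,1)$ at $t=s$, respectively. The Duhamel operator is
\[ \cK F(t):=\int_1^tK(t,s,|\nabla|)F(s)\,ds . \]

The letters $T,T',S,D,D',\nu$ denote powers of $2$, with $T,T',S\ge1$. We fix a smooth partition $1=\sum\chi_\nu(\xi)$, with $\chi_\nu$ supported in $[\nu/2,2\nu]$. The operators $\cK_{\le\nu}$ and $\cK_{>\nu}$ are obtained by inserting the corresponding partial sums $\chi_{\le\nu}$ and $\chi_{>\nu}$. We also let
\[ \nu(T',T):=\max\bigl\{\nu:\ \nu S\le\kappa(S)^4\text{ for some }S\in[T',T]\bigr\}\ \ge1/T' . \]
Frequencies above $\nu(T',T)$ propagate almost freely from time $T'$ to time $T$.

Let $1<p<p_*$. We can fix $q$ such that
\[ \max\{p+1,\ \rho p(p-1)\}<q<\frac{2(n+1)}{n-1}, \]
and we put
\[ \alpha:=\rho\Bigl(1-\frac2q\Bigr),\qquad\theta:=\frac{\max\{1,\rho(p-1)\}}q,\qquad\Psi(z):=\min\{z^\theta,z^2\}. \]
Then $q'<q/p<q$, and
\begin{equation}\label{eq:exps}
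\theta<\frac1p,\qquad\alpha<\frac2q,\qquad n\Bigl(1-\frac2q\Bigr)-\alpha<1 .
\end{equation}

We write $[v]_{r,E}:=(|E|^{-1}\int_E|v|^r)^{1/r}$ and $J_T:=[T,2T)$. We use two decompositions of $J_T\times\R^n$. The first one divides the part inside the cone into the layers
\[ \Sigma_{T,D}:=\{t\in J_T,\ D\le t-|x|<2D\},\qquad D\le T,\qquad|\Sigma_{T,D}|\approx T^nD . \]
The second one is a partition into cubes $Q$ of side $T/\lceil\kappa(T)\rceil\approx h(T)$. We define
\begin{gather*}
\cW_T(V):=\Bigl(\sum_DD\,[V]_{q,\Sigma_{T,D}}^p\Bigr)^{1/p},\qquad
\cI_T(F):=\sum_DT^nD\,[F]_{q/p,\Sigma_{T,D}},\\
\cC_{r,T}(v):=\sup_Q\,[v]_{r,Q}+\Bigl(\frac1{TR(T)^n}\sum_Q|Q|\,[v]_{r,Q}^p\Bigr)^{1/p}.
\end{gather*}
All sources $F$ below are supported in $\{|x|\le t\}$. The integral of $|F|$ over $J_T\times\R^n$ is then $\lesssim\cI_T(F)$. Our main linear estimates are the following.

\begin{Lem}\label{L:cube}
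If $F$ is supported in $J_{T'}\times\R^n$ and $T/8\le T'\le T$, then
\[ \cC_{q,T}(\cK F)\lesssim R(T)^2\,\cC_{q/p,T'}(F). \]
\end{Lem}

\begin{Lem}\label{L:high}
If $F$ is supported in $J_{T'}\times\R^n$, $T'\le T$ and $\nu_0=\nu(T',T)$, then
\[ [w\,\cK_{>\nu_0}F]_{q,\Sigma_{T,D}}\lesssim(\nu_0T')^n\,\Psi(T'/D)\,T'^{-\rho}\,\cI_{T'}(\beta^{1/2}F). \]
\end{Lem}

\begin{Lem}\label{L:far}
Fix $N>0$. Let $F$ be supported in $\{t<T/8\}$, and let $m$ be a positive nondecreasing function such that, for $t\le2T$ and $T'\le T$,
\begin{equation}\label{eq:H}
\int_1^tG(t,s)\|F(s)\|_{L^1}\,ds\le m(t),\qquad \cI_{T'}(F)\le\kappa(T')^n\,\frac{m(T')}{T'} .
\end{equation}
Put
\begin{equation}\label{eq:aM}
a_S:=\kappa(S)^{-N}w(S)S^{-n}m(S),\qquad M_T:=\sum_{S\le T}S\,a_S^p .
\end{equation}
Then $\cK F=v+V/w$ on $J_T\times\R^n$, where
\[ \cC_{q,T}(v)\lesssim R(T)^{-n}m(2T),\qquad\cW_T(V)^p\lesssim M_T . \]
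\end{Lem}

To prove them we need three auxiliary lemmas. A \emph{symbol at frequency $\nu$} is a function $a$ supported in $[\nu/2,2\nu]$ with $|a^{(j)}|\le C_j\nu^{-j}$. By stationary phase, for $\tau\ge0$ and any $k$, the kernel of $e^{\pm i\tau|\nabla|}a(|\nabla|)$ is then bounded by a constant times
\begin{equation}\label{eq:stat}
\nu^n(1+\nu\tau)^{-\rho}\bigl(1+\nu\bigl|\tau-|x|\bigr|\bigr)^{-k}.
\end{equation}
By interpolation with $L^2$, its norm from $L^{q'}$ to $L^q$ is
\begin{equation}\label{eq:disp}
\lesssim\nu^{n(1-2/q)}(\nu\tau)^{-\alpha}.
\end{equation}
By \eqref{eq:exps}, $\tau^{-\alpha}$ is locally in $L^{q/2}$. This is what Young's inequality requires for an estimate from $L^{q'}$ to $L^q$ in time.

\begin{Lem}\label{L:mult}
Let $s\le t$, $\sigma:=1+(t-s)/h(t)$ and $\ell:=h(t)\sigma^{1/2}$. \textup(If $s\le t/2$, then $\sigma\approx\kappa(t)$ and $\ell\approx R(t)$.\textup)
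\begin{enumerate}
\item[(i)] There are probability measures $\pi_{t,s}$ on $\R$ such that $\int r^{2j}d\pi_{t,s}\le C_j(\int_s^th)^j$ and
\[ K_0(t,s,\xi)=\int\cos(r\xi)\,d\pi_{t,s}(r),\qquad K(t,s,\xi)=\int_s^t\frac{\beta(s)}{\beta(\tau)}K_0(t,\tau,\xi)\,d\tau . \]
\item[(ii)] If $\nu h(t)\approx\sigma^3$, the kernel of $\chi_{\le\nu}K(t,s,|\nabla|)$ is $\lesssim G(t,s)\,\ell^{-n}(1+|x|/\ell)^{-n-1}$.
\item[(iii)] If $s\le t/2$ and $\nu t\approx\kappa(t)^4$, then for any $k$ both $\chi_\nu K$ and $\chi_\nu K_t/\xi$ are $G(t,s)\kappa(t)^{-k}$ times a symbol at frequency $\nu$.
\end{enumerate}
\end{Lem}

\begin{proof}
The system $\partial_tP_\pm\pm\partial_rP_\pm=\frac b2(P_\mp-P_\pm)$, with $P_\pm=\delta_0/2$ at $t=s$, preserves positivity and total mass. The sum $\pi=P_++P_-$ solves $\pi_{tt}+b\pi_t=\pi_{rr}$ with data $(\delta_0,0)$. This gives the formula for $K_0$. The formula for $K$ follows from $\partial_sK=b(s)K-K_0$. For $j\ge1$ the moments $\mu_j=\int r^{2j}d\pi$ solve $(\beta\mu_j')'=2j(2j-1)\beta\mu_{j-1}$ with zero data. So they are nondecreasing, and $\mu_j'\lesssim h\,\mu_{j-1}$. This proves (i).

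By Hypothesis~\ref{H:b}, $\int_s^th\lesssim\ell^2$. Hence (i) gives $|K|\le G$ and $|\partial_\xi^jK|\lesssim G\ell^j$. The same bounds hold for the derivatives of $K(t,s,|\xi|)$ with respect to $\xi\in\R^n$. We claim that
\begin{equation}\label{eq:decay}
|K|\lesssim G(t,s)\,e^{-c\min\{\ell^2\xi^2,\sigma\}},
\end{equation}
and that the same holds for $K_t/\xi$ if $\xi(t-s)\ge2$.

If $\xi(t-s)<2$, then either $\sigma\le2$ or $\ell\xi\lesssim1$, and there is nothing to prove. Otherwise let $t'=(s+t)/2$ and $y=K(\cdot,s,\xi)$. At some point of $[t'-1/\xi,t']$ we have $|y'|\le2\xi G(t,s)$. From $(\beta y')'=-\xi^2\beta y$ we then get $|y'(t')|\le3\xi G(t,s)$. The energy $e=\xi^2y^2+y'^2$ is nonincreasing, which suffices if $\sigma$ is bounded. If $\sigma$ is large, so is $\kappa(t)$, and $b\approx1/h(t)$ on $[t',t]$. Let $\delta=c\min\{\xi^2h(t),1/h(t)\}$ with $c$ small. Then $e+2\delta yy'\approx e$, and
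\[ (e+2\delta yy')'=-2(b-\delta)y'^2-2\delta\xi^2y^2-2\delta b\,yy'\le-\delta e . \]
Since $\delta(t-t')\approx\min\{\ell^2\xi^2,\sigma\}$, the claim follows.

Interpolating between \eqref{eq:decay} and the bounds for higher derivatives, on intervals of length $1/\ell$, we get
\[ |\partial_\xi^jK|\lesssim G\ell^je^{-c_j\min\{\ell^2\xi^2,\sigma\}}. \]
In (ii) we have $\nu\ell\approx\sigma^{7/2}$. On the support of $\chi_{\le\nu}$ the exponential is therefore $\lesssim\exp(-c(\ell\xi)^{1/4})$. So the multiplier is $G$ times a Schwartz function of $\ell\xi$, with uniform bounds, and (ii) follows.

In (iii) we have $\ell\xi\approx\kappa^{7/2}$, and the exponential is $\lesssim e^{-c\kappa}$. This gives the assertion for $K$. For $K_t$ we use
\[ K_t=G_t-\xi^2\int_s^t\frac{\beta(\tau)}{\beta(t)}K(\tau,s,\xi)\,d\tau,\qquad G_t\lesssim G/t . \]
It follows that $|\partial_\xi^jK_t|\lesssim G\,t^{j-1}(1+t\xi)^2$, and we interpolate with \eqref{eq:decay} on intervals of length $c/t$.
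\end{proof}

\begin{Lem}\label{L:WKB}
Let $\nu^{-1}\lesssim H\lesssim s$, and assume that $h(\tau)^{-4}\lesssim\nu(\tau-s+H)^{-3}$ for $\tau\in[s,t]$. Then any solution to \eqref{eq:mode} satisfies
\[ \chi_\nu(\xi)\,y(t)=\frac{\beta(s)^{1/2}}{\beta(t)^{1/2}}\sum_\pm e^{\pm i(t-s)\xi}\Bigl(a_\pm\,y(s)+\tilde a_\pm\,\frac{y'(s)}\xi\Bigr), \]
where $a_\pm$, $\tilde a_\pm$ and $(\nu H)^{1/2}(\tilde a_\pm\mp\chi_\nu/2i)$ are symbols at frequency $\nu$. For $H=s$ the assumptions hold if $\kappa(\tau)^4\lesssim\nu\tau$ on $[s,t]$.
\end{Lem}

\begin{proof}
The function $z=\beta^{1/2}y$ solves $z''+(\xi^2-b'/2-b^2/4)z=0$. In the variables $x=\nu(\tau-s+H)\gtrsim1$ and $\zeta=\xi/\nu\in[1/2,2]$, this reads
\[ z_{xx}+(\zeta^2+U(x))z=0,\qquad|U^{(k)}(x)|\lesssim x^{-3/2-k}. \]
These bounds persist up to twice the final value of $x$. After a cutoff we may therefore assume that they hold on a half-line.

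There is a solution $e^{i\zeta x}(1+r)$ with $|\partial_\zeta^jr|+|\partial_\zeta^j\partial_xr|\lesssim x^{-1/2}$ for all $j$. Indeed, let $r_0=1$, and let $r_{l+1}$ solve $r_{l+1}'=-r_l''-Ur_l$ and vanish at infinity. Then $r_l^{(k)}=O(x^{-l/2-k})$, and $e^{i\zeta x}\sum_{l\le k}r_l(2i\zeta)^{-l}$ solves the equation up to an error $O(x^{-(k+3)/2})$. This error is removed by a Volterra equation from infinity, in which each $\zeta$-derivative costs at most a factor $x$. Since $k$ is arbitrary, the bounds for $r$ follow.

The Wronskian of this solution and its conjugate is $2i\zeta$. We express $z(t)$ by means of these two solutions, and use $b(s)\le1/h(s)\lesssim\nu$.
\end{proof}

\begin{Lem}\label{L:free}
Let $\cE$ be the Duhamel operator for $b=0$. If $F$ is supported in $\Sigma_{T',D'}$ and $D\le8T'$, then
\[ T^\rho[\cE F]_{q,\Sigma_{T,D}}\lesssim(T'/D)^{\rho(p-1)/q}\,T'^{\rho+1}D'\,[F]_{q/p,\Sigma_{T',D'}}. \]
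\end{Lem}

\begin{proof}
By finite speed of propagation we may assume $T'\le T$ and $D'\le D$. Let $(t,x)\in\Sigma_{T,D}$ lie in the forward cone of $(t',x')\in\Sigma_{T',D'}$. The directions $\omega,\omega'$ of $x,x'$ satisfy
\[ \tfrac14tt'|\omega-\omega'|^2\le tt'-x\cdot x'\le t^2-|x|^2 , \]
so $|\omega-\omega'|\lesssim\vartheta:=(D/T')^{1/2}$. We write $F=\sum F_i$, according to a partition of the sphere into caps of radius $\approx\vartheta$. The functions $\cE F_i$ have bounded overlap in $\Sigma_{T,D}$. It is enough to prove
\begin{equation}\label{eq:cap}
T^\rho[\cE F_i]_{q,\Sigma_{T,D}}\lesssim(T'/D)^{\alpha}\,T'^{\rho+1}D'\,[F_i]_{q',\Sigma_{T',D'}}.
\end{equation}
Indeed, H\"older's inequality gives $[F_i]_{q'}\lesssim(D/T')^{\rho(1/q'-p/q)}[F_i]_{q/p}$, and we may sum because $\ell^{q/p}\subset\ell^q$.

Write $(t,x)=e^\tau y$, with $y$ in the unit hyperboloid $\mathbb H^n$. Put $z=e^{\rho\tau}\cE F_i$ and $g=e^{(\rho+2)\tau}F_i$. Then $z_{\tau\tau}+A^2z=g$, where $A^2=-\Delta_{\mathbb H^n}-\rho^2\ge0$. Hence
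\[ z(\tau)=\int_0^\infty\mathcal S(s)g(\tau-s)\,ds,\qquad\mathcal S(s)=A^{-1}\sin(sA). \]
The fundamental solution of the wave equation is a multiple of $\chi_+^{-\rho}(t^2-|x|^2)$, where $\chi_+^a=x_+^a/\Gamma(a+1)$. So the kernel of $\mathcal S(s)$ is a multiple of $\chi_+^{-\rho}(\cosh s-\cosh d(y,y'))$.

Fix $\psi\in C_0^\infty(-\frac12,\frac12)$ with integral $1$. For $\eta\le\min\{s,1\}$, let
\[ \mathcal S_\eta(s)=\int\psi(\sigma)\mathcal S(s+\eta\sigma)\,d\sigma . \]
In the variable $\cosh(s+\eta\sigma)$, the kernel of $\mathcal S_\eta(s)$ is the pairing of a distribution homogeneous of degree $-\rho$ with a normalized bump function of width $\eta\sinh s$. It is therefore $O((\eta\sinh s)^{-\rho})$. On $L^2$ we have $\|\mathcal S_{\eta/2}-\mathcal S_\eta\|\lesssim\eta$ and $\|\mathcal S_\eta(s)\|\lesssim s$. We interpolate and sum over $\eta,\eta/2,\dots$, using $\alpha<2/q$. This gives
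\[ \|\mathcal S(s)-\mathcal S_\eta(s)\|_{L^{q'}\to L^q}\lesssim\eta^{2/q-\alpha}(\sinh s)^{-\alpha}. \]

For $s\le1$ we take $\eta=s$. Interpolating also the two bounds for $\mathcal S_s(s)$, we find $\|\mathcal S(s)\|_{L^{q'}\to L^q}\lesssim s^{2/q-2\alpha}$. This function belongs to $L^{q/2}(0,1)$.

For $s\ge1$ we take $\eta=1$. In our situation $s$ stays within a bounded distance from $s_0$, where $e^{2s_0}=TD/(T'D')$. The variables $y$ and $y'$ range over sets of measure $\lesssim(T/D)^\rho\vartheta^{2\rho}$ and $\lesssim(T'/D')^\rho\vartheta^{2\rho}$. The product of these two bounds is $e^{2\rho s_0}$. Between these sets, $\mathcal S_1(s)$ thus has norm $\lesssim e^{-\rho s_0}e^{2\rho s_0/q}=e^{-\alpha s_0}$.

By Young's inequality, $\|z\|_{L^q}\lesssim e^{-\alpha s_0}\|g\|_{L^{q'}}$, where the norms are taken over the two layers with respect to $d\tau\,dy$. Since $dt\,dx=e^{(n+1)\tau}d\tau\,dy$, these norms are comparable to
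\[ (D/T)^{\alpha/2}\,T^\rho[\cE F_i]_q\qquad\text{and}\qquad(T'/D')^{\alpha/2}\,T'^{\rho+1}D'[F_i]_{q'}, \]
respectively. This is \eqref{eq:cap}.
\end{proof}

We can now prove the main linear estimates.

\begin{proof}[Proof of Lemma~\ref{L:cube}]
Let $h=h(T)$. Take cubes $Q\subset J_T\times\R^n$ and $Q'\subset J_{T'}\times\R^n$, at distance $(j-1)h$ in time and $zh$ in space. We claim that
\begin{equation}\label{eq:QQ}
[\cK(F1_{Q'})]_{q,Q}\lesssim h^2j^{-n/2}(1+z/\sqrt j)^{-n-1}[F]_{q/p,Q'}.
\end{equation}
By finite speed of propagation we may assume $z\lesssim j$. In Lemma~\ref{L:mult} we have $\sigma\approx j$, $\ell\approx h\sqrt j$ and $G\lesssim h$. So part (ii) gives \eqref{eq:QQ} for the frequencies up to $j^3/h$.

For the higher frequencies we apply Lemma~\ref{L:WKB} with $H=jh$, together with \eqref{eq:G} and \eqref{eq:disp}. Their contribution is
\[ \lesssim e^{-cj}h^2\sum_{\nu h\gtrsim1}(\nu h)^{n(1-2/q)-\alpha-1}[F]_{q',Q'}. \]
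The sum converges by \eqref{eq:exps}, and \eqref{eq:QQ} follows.

Since $j\lesssim\kappa(T)$, the coefficients in \eqref{eq:QQ} have sum $\lesssim h^2\kappa(T)=R(T)^2$, both over $Q$ and over $Q'$. Schur's test concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:high}]
Let $\tilde F=\beta^{1/2}F$ and $\cI=\cI_{T'}(\tilde F)$. For $\nu>\nu_0$, Lemma~\ref{L:WKB} applies on $[s,t]$ with $H=s$.

First let $D\ge16T'$. Then $t-s\approx T$ and $t-s-|x-x'|\ge D/2$. By \eqref{eq:stat}, the kernel of $\tilde F\mapsto w\cK_{>\nu_0}F$ is
\[ \lesssim\sum_{\nu\ge1/T'}\nu^\rho(\nu D)^{-n-2}\lesssim T'^{-\rho}(T'/D)^2 , \]
which is enough.

Now let $D\le8T'$. By Lemma~\ref{L:WKB},
\[ \beta^{1/2}\cK_{>\nu_0}F=\cE\tilde F-\cE\chi_{\le\nu_0}\tilde F+\sum_{\nu>\nu_0}\mathcal R_\nu\tilde F . \]
Here the multiplier of $\mathcal R_\nu$ is $\nu^{-1}(\nu T')^{-1/2}$ times a sum of two terms $e^{\pm i(t-s)\xi}a(\xi)$, with $a$ a symbol at frequency $\nu$.

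The first term is estimated by summing Lemma~\ref{L:free} over $D'$. By \eqref{eq:stat}, the kernel of the second one is $\lesssim(TT')^{-\rho}(\nu_0T')^n$.

For the last terms, let $\tilde\chi_\nu$ be a symbol at frequency $\approx\nu$ equal to $1$ on the support of $\chi_\nu$. On functions supported in a spherical shell of thickness $D'$, the operator $\tilde\chi_\nu(|\nabla|)$ has norm $O(1)$ on $L^1$ and $O(\nu D')$ on $L^\infty$. Hence
\[ \|\tilde\chi_\nu\tilde F\|_{L^{q'}}\lesssim\sum_{D'}(\nu D')^{1/q}(T'^nD')^{1/q'}[\tilde F]_{q',\Sigma_{T',D'}}\lesssim\nu^{1/q}T'^{-n/q}\,\cI . \]
By \eqref{eq:disp}, the norm of $\mathcal R_\nu$ from $L^{q'}(J_{T'}\times\R^n)$ to $L^q(J_T\times\R^n)$ is
\[ \lesssim\nu^{n(1-2/q)-1}(\nu T')^{-1/2}(\nu T)^{-\alpha}(TT')^{1/q}. \]
Combining these two bounds, we obtain
\[ T^\rho[\mathcal R_\nu\tilde F]_{q,\Sigma_{T,D}}\lesssim(\nu T')^{e}\,(T'/D)^{1/q}\,T'^{-\rho}\,\cI,\qquad e=n\Bigl(1-\frac2q\Bigr)-\alpha-\frac32+\frac1q . \]
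By \eqref{eq:exps}, $e<0$, and we may sum over $\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:far}]
Let $F_{T'}$ be the restriction of $F$ to $J_{T'}\times\R^n$, where $T'\le T/16$. For each $\nu$, let $S(\nu)$ be the largest $S\le T$ with $\nu S\le\kappa(S)^4$, or $0$ if there is none. We divide the frequencies of $\cK F_{T'}$ into three zones. The first zone gives $v$. We will show that the other two give a function $V/w$ with
\begin{equation}\label{eq:Vprofile}
[V]_{q,\Sigma_{T,D}}\lesssim\sum_{S\le T}\Psi(S/D)\,a_S .
\end{equation}
Since $\theta<1/p$, the function $z^{-1/p}\Psi(z)$ is summable over the powers of $2$. Hence \eqref{eq:Vprofile} and Young's inequality for sequences imply $\cW_T(V)^p\lesssim M_T$.

\emph{First zone: $S(\nu)\ge T/8$.} These are the frequencies up to $\nu(T/8,T)\approx\kappa(T)^4/T$. Let $\Pi(x)=R^{-n}(1+|x|/R)^{-n-1}$ with $R=R(T)$. By Lemma~\ref{L:mult}(ii),
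\[ |v(t,x)|\lesssim\int_1^{T/8}G(2T,s)\,(\Pi*|F(s)|)(x)\,ds . \]
By \eqref{eq:H}, the right-hand side has $L^1$ norm $\lesssim m(2T)$ and $L^\infty$ norm $\lesssim R^{-n}m(2T)$. It varies by a bounded factor on each cube, since $h\le R$. This gives the estimate for $v$.

\emph{Second zone: $T'\le S=S(\nu)\le T/16$.} By maximality of $S$ we have $\nu S\approx\kappa(S)^4$. In particular, only boundedly many $\nu$ correspond to the same $S$. We use Lemma~\ref{L:mult}(iii) from time $s$ to time $t_1=4S$, and Lemma~\ref{L:WKB} from $t_1$ to $t$. By \eqref{eq:stat}, for any $k$ the kernel of $w(t)\chi_\nu K(t,s,|\nabla|)$ is
\[ \lesssim G(t_1,s)\,\kappa(t_1)^{-k}\beta(t_1)^{1/2}\nu^{\rho+1}\bigl(1+\nu\bigl|t-t_1-|x-x'|\bigr|\bigr)^{-2}. \]
If $D\ge16S$, then $t-t_1-|x-x'|\ge D/2$. Since $\nu\approx\kappa(t_1)^4/t_1$, the kernel is always
\[ \lesssim G(t_1,s)\,\kappa(t_1)^{-N}w(t_1)\,t_1^{-n}\,\Psi(t_1/D). \]
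We integrate against all the $F_{T'}$ with $T'\le S$ and use \eqref{eq:H}. The result is $\lesssim\Psi(t_1/D)a_{t_1}$.

\emph{Third zone: $S(\nu)<T'$,} that is, $\nu>\nu_0=\nu(T',T)$. Choose $S_0\in[T',T]$ with $\nu_0S_0\le P^4$, where $P=\kappa(S_0)$. Then
\[ \nu_0T'\le P^4,\qquad S_0/T'\le P^4,\qquad\kappa(T')\lesssim P . \]
Let $S_1=\min\{4S_0,T\}$. Then $S_1\approx S_0$ and $S_1\ge4T'$, so that $\beta(2T')\lesssim e^{-cP}\beta(S_1)$. By Lemma~\ref{L:high} and \eqref{eq:H},
\[ [w\cK_{>\nu_0}F_{T'}]_{q,\Sigma_{T,D}}\lesssim P^{5n}e^{-cP/2}\,\Psi(T'/D)\,\beta(S_1)^{1/2}\,T'^{-\rho-1}m(T')\lesssim\frac{T'}{S_1}\,\Psi(S_1/D)\,a_{S_1}. \]
The factor $T'/S_1$ allows us to sum over all the $T'$ which correspond to the same $S_1$. This proves \eqref{eq:Vprofile}.
\end{proof}

\section{The scalar equation}

In this section $p>1$ is arbitrary. For a function $m\ge0$, let
\begin{gather*}
M(t):=\int_1^t\bigl(w(s)s^{-n}m(s)\bigr)^pds,\qquad I[m](t):=t^{n-1}w(t)^{-p}M(t),\\
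\cT m(t):=\int_1^tG(t,s)\bigl(R(s)^{-n(p-1)}m(s)^p+I[m](s)\bigr)\,ds .
\end{gather*}
Then \eqref{eq:ODE} is equivalent to
\begin{equation}\label{eq:int}
m(t)=\eps(1+G(t,1))+\cT m(t).
\end{equation}
The operator $\cT$ is monotone and homogeneous of degree $p$. Hence a locally bounded supersolution on $[1,T)$ gives $\Theta(\eps)\ge T$. Also, the solutions $m_\eps$ are increasing and satisfy $m_{\delta\eps}\le\delta m_\eps$ for $\delta\le1$.

\begin{Lem}\label{L:ode}
Let $m=m_\eps$.
\begin{enumerate}
\item[(i)] If $\Theta(\eps)>2t$, then $m(t)\lesssim R(t)^{n-2/(p-1)}$.
\item[(ii)] If $8\le t<\Theta(\eps)$, then $t^{n-1}w(t/4)^{-p}M(t/8)\lesssim R(t)^{-2}m(t)$.
\item[(iii)] There is $\delta>0$ such that $m_{\delta\eps}(2t)\lesssim m_{\delta\eps}(t)$ whenever $\Theta(\eps)>4t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $t_j=t(2-2^{-j})$. By \eqref{eq:G} and \eqref{eq:int},
\[ m(t_{j+1})\ge c\,4^{-j}R(t)^{2-n(p-1)}m(t_j)^p . \]
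If $R(t)^{2-n(p-1)}m(t)^{p-1}$ exceeded a fixed constant, this would force $m(t_j)\to\infty$. This proves (i). Part (ii) follows by integrating $G(t,s)I[m](s)$ over $[t/8,t/4]$.

For (iii), let $m=m_{\delta\eps}$. By (i), $R^{-n(p-1)}m^{p-1}\lesssim\delta^{p-1}R^{-2}$ on $[1,2t]$. If $t\le16$, then $m''+bm'\lesssim m$ on this interval, which suffices. Otherwise we split the integral $M$ at $t/8$ and use (ii). We find that the right-hand side of \eqref{eq:ODE} is
\[ \lesssim R(t)^{-2}\bigl(m(t)+\delta^{p-1}m(2t)\bigr)\qquad\text{on }[t/2,2t]. \]
By concavity, $G(2t,s)\le3G(t,s)$ for $s\le t/2$. Hence $m(2t)\lesssim m(t)+\delta^{p-1}m(2t)$, and we choose $\delta$ small.
\end{proof}

The next lemma shows that the mass produced by the wave term while $\kappa$ is large is controlled by the other contributions.

\begin{Lem}\label{L:phase}
There is $\kappa_0$ with the following property. Let $m\ge0$ be continuous on $[1,t]$, and put $I=I[m]$, $\phi(s)=G(t,s)$ and $g(s)=s^{-n(p-1)}m(s)^p$. Then
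\[ \int_1^t\phi I\,ds+\int_1^{t/4}\bigl(|2-p|\,sb\,\phi+s\bigr)I\,ds\lesssim Y:=\int_1^t\phi\,\bigl(1_{\{\kappa\le\kappa_0\}}I+g\bigr)\,ds , \]
where the second integral is omitted if $t<4$.
\end{Lem}

\begin{proof}
Let $\chi(s)=s(t-s)/t$. We have $I(1)=0$ and
\[ sI'=\Bigl((2-p)\rho-\frac p2\,sb\Bigr)I+g,\qquad\phi'=b\phi-1,\qquad\frac\chi\kappa\le\min\{t-s,h(s)\}\lesssim\phi . \]
Since $\chi'\le\chi/s$ and $|h'|\lesssim h/s$,
\[ (\chi hI)'\le\Bigl(C-\frac p2(\kappa-1)\Bigr)\frac\chi\kappa\,I+\frac\chi\kappa\,g . \]
The function $\chi hI$ vanishes at both endpoints. If $\kappa_0$ is large, the first term on the right is $\le-\chi I/4$ where $\kappa>\kappa_0$. Integrating, we obtain $\int_1^t\chi I\lesssim Y$. This controls $\int_1^{t/4}sI$. It also controls the integral of $\phi I$ over $s\ge t/4$, since $\phi\le t-s\le4\chi$ there.

Next we integrate the identity
\[ (\chi\phi I)'=B\,\phi I-\chi I+\frac\chi s\,\phi g,\qquad B:=\chi'+\frac\chi s\,(2-p)\Bigl(\rho+\frac{sb}2\Bigr). \]
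For $s\ge t/4$ we have $|B|\phi\lesssim\chi$, because $b\phi\lesssim1$ there. Hence $|\int_1^{t/4}B\phi I|\lesssim Y$.

On $[1,t/4]$ we have $\chi'\in[\frac12,1]$ and $\chi/s\in[\frac34,1]$. If $p\le2$, then $B\gtrsim1+(2-p)sb$, and we are done. If $p>2$ and $\kappa_0$ is large, then $B\le-c\kappa$ where $\kappa>\kappa_0$, while $B$ is bounded where $\kappa\le\kappa_0$. The conclusion follows again.
\end{proof}

\section{Proof of Theorem~\ref{T:ex}}

Assume $\Theta(\eps)>2^6T_0$, where $T_0\ge1$ is a power of $2$, and let $m=m_{\delta\eps}$ with $\delta$ as in Lemma~\ref{L:ode}. We will solve \eqref{eq:CP} on $[1,2T_0)$ with $\eps$ replaced by $\eta\delta\eps$, where $\eta>0$ does not depend on $\eps$ or $T_0$. This proves the theorem.

By Lemma~\ref{L:ode}, on $[1,16T_0]$ the function $m$ has comparable values at comparable times, and
\begin{equation}\label{eq:small}
(R^{-n}m)^{p-1}\lesssim R^{-2}.
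\end{equation}
Fix $N\ge(5n+1)p/(p-1)$, and define $a_S$ and $M_T$ by \eqref{eq:aM}. Let $d>0$ be such that the data are supported in $\{|x|\le1-d\}$. Let $X$ be the space of the $L^q$ functions supported in $\{1\le t<2T_0,\ |x|\le t-d\}$, with the equivalent norm
\[ \|u\|_X:=\max_{T\le T_0}\ \inf\Bigl\{\frac{\cC_{q,T}(v)}{R(T)^{-n}m(T)}+\frac{\cW_T(V)}{M_T^{1/p}}\ :\ u=v+\frac Vw\ \text{ on }J_T\times\R^n\Bigr\}. \]
This norm is monotone with respect to $|u|$. In a decomposition of $u$ we may always restrict $v$ and $V$ to the support of $u$. We claim that
\begin{equation}\label{eq:claim}
|F|\le|u|^p,\quad\|u\|_X\le1\qquad\Longrightarrow\qquad\|\cK F\|_X\le C,
\end{equation}
with $C$ independent of $\eps$ and $T_0$.

Let us first see how the theorem follows. Let $u^0$ be the linear solution with data $\delta\eps(u_0,u_1)$. Using a cutoff in time, we write $u^0=v^0+\cK F^0$, where $v^0$ and $F^0$ are $O(\delta\eps)$ and are supported in $J_1\times\R^n$. Since $m\ge\delta\eps(1+G(t,1))$, the function $F^0$ satisfies \eqref{eq:H} up to a constant. Lemmas~\ref{L:cube} and~\ref{L:far} give $\|u^0\|_X\lesssim1$.

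Next, $A^{p-1}B\le(A+B)^p$ for $A,B\ge0$. By homogeneity, \eqref{eq:claim} therefore implies
\[ \|\cK f(u)-\cK f(\tilde u)\|_X\lesssim\|u-\tilde u\|_X\bigl(\|u\|_X+\|\tilde u\|_X\bigr)^{p-1}. \]
For small $\eta$, the map $u\mapsto\eta u^0+\cK f(u)$ is thus a contraction on a ball of radius $C\eta$ in $X$. Its fixed point is the desired solution, since $q>p+1$.

\begin{proof}[Proof of \eqref{eq:claim}]
On each $J_T\times\R^n$ we write $F=F^c+F^w$, with $|F^c|\lesssim|v|^p$ and $|F^w|\lesssim|V/w|^p$, where
\[ \cC_{q,T}(v)\lesssim R(T)^{-n}m(T),\qquad\cW_T(V)^p\lesssim M_T . \]
Below, $\kappa$, $R$ and $m$ are evaluated at $T$ unless otherwise stated.

\emph{Step 1: size of the wave part.} Define $A_T$ by $A_T^p=M_T/(Tw(T)^p)$. We show that
\begin{equation}\label{eq:A}
T^{n+2}A_T^p\lesssim\kappa^{1-N}m,\qquad\kappa^{4n}T^2A_T^{p-1}\lesssim1 .
\end{equation}
By \eqref{eq:small}, the terms of $M_T$ with $S\ge T/8$ contribute to $T^{n+2}A_T^p$ at most a constant times
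\[ \kappa^{-N}T^{2-n(p-1)}m^p\lesssim\kappa^{1-N}m . \]
Since $w$ and $m$ are increasing, the other terms of $M_T$ have sum $\lesssim M(T/8)$. By Lemma~\ref{L:ode}(ii) and $w(T/4)\lesssim e^{-c\kappa}w(T)$, they contribute $\lesssim\kappa e^{-c\kappa}m$. This proves the first bound. Together with \eqref{eq:small}, it gives $A_T^p\lesssim\kappa^{p/(p-1)-N}T^{-2p/(p-1)}$, and the second bound follows.

\emph{Step 2: $F$ satisfies \eqref{eq:H} up to a constant.} By \eqref{eq:small},
\begin{equation}\label{eq:Fc}
\cC_{q/p,T}(F^c)\lesssim(R^{-n}m)^p\lesssim R^{-n-2}m .
\end{equation}
By H\"older's inequality, $[F^c]_{q/p,\Sigma_{T,D}}\lesssim(T/D)^{p/q}\,\cC_{q/p,T}(F^c)$. Hence
\[ \cI_T(F^c)\lesssim T^{n+1}R^{-n-2}m\le\kappa^nm/T . \]
Also, $\cI_T(F^w)\lesssim T^{n+1}A_T^p\lesssim m/T$ by \eqref{eq:A}. This is the second condition in \eqref{eq:H}.

For the first condition, fix $t\le2T_0$ and let $\phi(s)=G(8t,s)\ge G(t,s)$. We use $M_T\le Ta_T^p+CM(T)$. For $T\le t$ it follows that
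\begin{equation}\label{eq:block}
\int_{J_T}\phi(s)\|F(s)\|_{L^1}\,ds\lesssim TR^{-n(p-1)}m^p\,\sup_{J_T}\phi+T^nM(T)\sup_{J_T}(\phi w^{-p}).
\end{equation}
For $s\in J_T$ and $s'\in J_{2T}$ we have $\phi(s)\le G(s',s)+\phi(s')\lesssim\phi(s')$, by \eqref{eq:G}. So the first terms on the right of \eqref{eq:block} have sum $\lesssim\cT m(8t)$.

For the second terms we use
\[ \sup_{J_T}(\phi w^{-p})\le\int_{J_T}\Bigl(\frac{\phi w^{-p}}T+|(\phi w^{-p})'|\Bigr)ds,\qquad(\phi w^{-p})'=\Bigl(\frac{2-p}2\,b\phi-\frac{p\rho}s\,\phi-1\Bigr)w^{-p}. \]
Their sum is thus
\[ \lesssim\int_1^{2t}\bigl(\phi+|2-p|\,sb\,\phi+s\bigr)I[m]\,ds\lesssim\cT m(8t), \]
by Lemma~\ref{L:phase} at time $8t$. Finally, $\cT m(8t)\le m(8t)\lesssim m(t)$.

\emph{Step 3: conclusion.} Fix $T\le T_0$. By Step 2 and Lemma~\ref{L:far}, the part of $F$ supported in $\{t<T/8\}$ gives a bounded contribution on $J_T$. It remains to consider the restrictions of $F^c$ and $F^w$ to $J_{T'}\times\R^n$, where $T/8\le T'\le T$.

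By Lemma~\ref{L:cube} and \eqref{eq:Fc}, $\cC_{q,T}(\cK F^c)\lesssim R^{-n}m$.

For $F^w$ we split the frequencies at $\nu_0=\nu(T',T)\approx\kappa^4/T$. Since $|K|\lesssim T$, the low-frequency part satisfies
\[ |\cK_{\le\nu_0}F^w|\lesssim T\nu_0^n\,\cI_{T'}(F^w)\lesssim\kappa^{4n}T^2A_{T'}^p\lesssim T^{-n}m , \]
by \eqref{eq:A}. After restriction to the cone, its $\cC_{q,T}$ norm is $\lesssim(T/R)^{n/p}T^{-n}m\le R^{-n}m$.

For the high frequencies we note that $\cI_{T'}(\beta^{1/2}F^w)\lesssim T^{n-\rho}w(T')^{1-p}M_{T'}$. Lemma~\ref{L:high} and \eqref{eq:A} give
\[ \cW_T(w\cK_{>\nu_0}F^w)\lesssim\kappa^{4n}T^{1+1/p}w(T')^{1-p}M_{T'}\approx\kappa^{4n}T^2A_{T'}^{p-1}M_{T'}^{1/p}\lesssim M_T^{1/p}. \]
This concludes the proof of \eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{T:bu}}\label{S:bu}

Let $u$ be a solution on $[1,T)$, and let $m_0(t)=\int u\,dx$. Then $m_0''+bm_0'=\int|u|^pdx$, so $m_0$ is positive and increasing. We will construct from $u$ a supersolution of \eqref{eq:int}.

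\emph{Step 1: the wave term.} We claim that, for almost every $t$,
\begin{equation}\label{eq:wave}
\int|u(t,x)|^p\,dx\gtrsim I[m_0](t).
\end{equation}
Let $\Phi(x)$ be the mean of $e^{x\cdot\omega}$ over the unit sphere. Then $\Delta\Phi=\Phi$ and $1\le\Phi\lesssim(1+|x|)^{-\rho}e^{|x|}$. For fixed $s\in[1,t]$, the function $y(\tau)=\int u(\tau,x)\Phi(x/s)\,dx$ solves
\[ y''+by'=s^{-2}y+\int|u|^p\,\Phi(x/s)\,dx . \]
Hence $y\ge m_0$ and $y'\ge0$. For $\tau\ge s$ it follows that $y\ge y_0$, where $y_0''+by_0'=s^{-2}y_0$ and $(y_0,y_0')(s)=(m_0(s),0)$.

The functions $z_\pm=y_0\pm sy_0'$ solve the cooperative system
\[ z_\pm'=\pm\frac{z_\pm}s+\frac b2(z_\mp-z_\pm) \]
with positive data. So both are nonnegative, and
\[ 2y(t)\ge z_+(t)\ge m_0(s)\,e^{t/s-1}\bigl(\beta(s)/\beta(t)\bigr)^{1/2}. \]
On the other hand, for $|x|\le t$,
\[ e^{-t/s}\Phi(x/s)\lesssim(s/t)^\rho e^{-(t-|x|)/(2s)}. \]
Let $H(z)$ be the integral of $|u(t,\cdot)|$ over the sphere $\{|x|=t-z\}$, for $0<z<t$, and $H(z)=0$ otherwise. We obtain
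\[ w(s)s^{-n}m_0(s)\lesssim\beta(t)^{1/2}t^{-\rho}\int_0^\infty e^{-z/2}H(sz)\,dz . \]
By Minkowski's inequality, the last integral has norm $\lesssim\|H\|_{L^p}$ in $L^p(ds)$. By H\"older's inequality, $\|H\|_{L^p}^p\lesssim t^{(n-1)(p-1)}\int|u|^pdx$. This gives \eqref{eq:wave}.

\emph{Step 2: localization of the mass.} Let $\psi(x)=(1+|x|^2)^{-n}$. We have
\[ \cos(r|\nabla|)\psi-\psi=\int_0^r(r-r')\cos(r'|\nabla|)\Delta\psi\,dr' . \]
All derivatives of $\psi$ are $O(\psi)$, and $\psi(x+y)\lesssim(1+|y|)^{2n}\psi(x)$. The classical formula for the wave equation in terms of spherical means therefore yields
\[ \bigl|\cos(r|\nabla|)\psi-\psi\bigr|\lesssim r^2(1+|r|)^{3n}\psi . \]
Let $\psi_t(x)=\psi\bigl(x/(A\bar R(t))\bigr)$, where $A$ is a large constant. We rescale the last inequality and integrate it against $\pi_{t,s}$. By Lemma~\ref{L:mult}(i), we get
\[ \bigl|K_0(t,s,|\nabla|)\psi_t-\psi_t\bigr|\le CA^{-2}\psi_t\le\tfrac12\psi_t,\qquad\text{and hence}\qquad K(t,s,|\nabla|)\psi_t\ge\tfrac12G(t,s)\psi_t . \]
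Since $\psi_t\ge\psi_s$, Duhamel's formula gives
\[ \int u(t,x)\psi_t\,dx\ge m(t):=c_0\eps(1+G(t,1))+\frac12\int_1^tG(t,s)\int|u(s,x)|^p\psi_s\,dx\,ds \]
for some $c_0>0$. If $c_0$ is small, we also have $m_0\ge m$.

\emph{Step 3: conclusion.} By H\"older's inequality and Step 2,
\[ \int|u|^p\psi_s\,dx\gtrsim R(s)^{-n(p-1)}m(s)^p . \]
If $\kappa(s)\le\kappa_0$, then $R(s)\approx s$, so that $\psi_s\gtrsim1$ on the support of $u(s,\cdot)$. In this case the same integral is also $\gtrsim I[m](s)$, by \eqref{eq:wave}. Since $R(s)\le s$, Lemma~\ref{L:phase} now gives
\[ m\ge c_0\eps(1+G(t,1))+c_1\cT m \]
for some $c_1>0$. Thus $c_1^{1/(p-1)}m$ is a supersolution of \eqref{eq:int} on $[1,T)$, with $c_0c_1^{1/(p-1)}\eps$ in place of $\eps$. The theorem follows. \qed

\appendix
\section{Proof of the corollaries}

By Theorems~\ref{T:ex} and~\ref{T:bu}, we only need to study \eqref{eq:ODE}. Whenever we assume that $m$ is a global solution, we take $\eps$ so small that Lemma~\ref{L:ode}(iii) applies to $m$ and $R^{-n}m\le1$. This is possible by Lemma~\ref{L:ode}(i) and \eqref{eq:Rgrow}.

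\begin{proof}[Proof of Corollary~\ref{C:crit}]
\emph{Monotonicity in $p$.} The right-hand side of \eqref{eq:ODE} equals
\[ R^n(R^{-n}m)^p+t^{n-1}\int_1^t\Bigl(\frac{w(s)}{w(t)}\,s^{-n}m(s)\Bigr)^pds . \]
The quantities raised to the power $p$ are at most $1$. So a global solution for $p$ is a supersolution for any larger exponent. This defines $p_c(b)$.

\emph{Necessary conditions.} Let $m$ be a global solution. If $p\le1+2/n$, then $m$ is bounded by Lemma~\ref{L:ode}(i). However,
\[ m(t)\gtrsim\eps^p\int_1^{t/2}h\,\bar R^{-2}\,ds=\eps^p\log\bar R(t/2)^2\to\infty . \]
Hence $p>1+2/n$.

Assume now that $\kappa$ is bounded. Then $w$ and $m$ have comparable values at comparable times, and so $M(t)\lesssim M(t/8)$ for $t\ge16$. By Lemma~\ref{L:ode}(ii),
\[ M'(t)\gtrsim t^pw(t)^{-p(p-1)}M(t)^p . \]
Since $M$ is finite for all $t$, the integral in \eqref{eq:test} converges. This is impossible if $p<p_S(n+\limsup tb)$. The lower bound for $p_c(b)$ follows.

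\emph{A sufficient condition.} Let $p>\bar p(\liminf tb)$. Choose a finite $\mu\ge0$ such that $p>\bar p(\mu)$ and either $\mu=0$ or $\mu<\liminf tb$. The inequality $p>p_S(n+\mu)$ means that $p(\rho+\mu/2)>(p+1)/(p-1)$. We can therefore choose $\gamma$ with
\[ (1-\mu)_+<\gamma<n-\frac2{p-1},\qquad(n-\gamma)p<1+p\Bigl(\rho+\frac\mu2\Bigr). \]
For $t\ge4s$ we have
\[ \beta(s)/\beta(t)\lesssim(s/t)^\mu e^{-c\kappa(s)-c\kappa(t)}. \]
The exponential absorbs any power of $\kappa(s)$ and $\kappa(t)$. So $\beta(s)/\beta(t)\lesssim h(s)t^{-1}(R(t)/R(s))^{1-\mu}$, and by \eqref{eq:Rgrow}
\begin{equation}\label{eq:Gg}
G(t,s)\lesssim h(s)\bigl(R(t)/R(s)\bigr)^\gamma,\qquad s\le t .
\end{equation}
Splitting the integral in $I[R^\gamma](t)$ at $t/4$, and using $R\le t$, we find
\[ I[R^\gamma]\lesssim e^{-c\kappa}t^{n-(n-\gamma)p}+t^{-n(p-1)}R^{\gamma p}\lesssim R^{n-(n-\gamma)p}. \]
Consequently,
\[ \cT(R^\gamma)(t)\lesssim R(t)^\gamma\int_1^\infty R(s)^{2-(n-\gamma)(p-1)}\,\frac{ds}s\lesssim R(t)^\gamma . \]
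Hence $C\eps R^\gamma$ is a global supersolution of \eqref{eq:int} for large $C$ and small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:test}]
Let $tb\to\mu$. We have just seen that \eqref{eq:test} is necessary. Conversely, \eqref{eq:test} implies $p\ge p_S(n+\mu)$. By Corollary~\ref{C:crit}, it remains to consider $p=p_S(n+\mu)>1+2/n$.

Let $m=t^{n+1}w^{-p}$. Then $tm'/m\to n-2/(p-1)>(1-\mu)_+$. As above, \eqref{eq:Gg} holds for any $\gamma$ between these two numbers, and now $R\approx h\approx t$.

For this $m$, the function $M$ is bounded by the integral in \eqref{eq:test}. So $I[m]\lesssim t^{-2}m$. The convergence of that integral also gives $t^{p+1}w^{-p(p-1)}\lesssim1$, which means $t^{-n(p-1)}m^p\lesssim t^{-2}m$. Therefore
\[ \cT m(t)\lesssim\int_1^t(t/s)^\gamma m(s)\,\frac{ds}s\lesssim m(t),\qquad1+G(t,1)\lesssim m(t). \]
Hence $C\eps m$ is a global supersolution for large $C$ and small $\eps$.
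\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ex}]
Let $t_1=10$ and $t_{k+1}=t_k^{10k}$. Choose a smooth function $a$ with $0\le a\le2$ and $|a^{(j)}|\lesssim t^{-j}$, such that
\[ a=2\ \text{ on }[t_k,t_k^{2k}],\qquad a=0\ \text{ on }[2t_k^{2k},t_{k+1}/2]. \]
Then $b(t)=\exp(-\int_1^ta(s)\,ds/s)$ is nonincreasing, satisfies Hypothesis~\ref{H:b}, and $t^{-2}\le b\le1$.

On $[2t_k^{2k},t_{k+1}/2]$ we have $b\ge t_k^{-4k}/4$. Hence $\log\beta(t_{k+1})\gtrsim t_{k+1}^{3/5}$. Since $\log t\le10k\log t_k$ for $t\le t_{k+1}$, it follows that $\log\beta(t)/\log t\to\infty$.

On the other hand, let $s=t_k^2$ and $t=s^k$, with $k$ large. On $[s,t]$ we have $b(\tau)\le s/\tau^2$. So $\kappa\le2$ there, and $\beta(t)\le e\beta(s)$. If $m$ is a global solution, Lemma~\ref{L:ode}(ii) and (i) give
\[ \eps^ps^{-np}\,t^{n+1-p\rho}\lesssim t^{n+1}w(t)^{-p}M(2s)\lesssim m(t)\lesssim t^{n-2/(p-1)}. \]
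Letting $k\to\infty$, we get $p\rho\ge(p+1)/(p-1)$, that is, $p\ge p_S(n)$. By Corollary~\ref{C:crit}, $p_c(b)=p_S(n)$.
\end{proof}

\end{document}
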